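\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\mathrm{d}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Constant mean curvature in the sub-Lorentzian Heisenberg group]
{Complete constant mean curvature surfaces and isoperimetric maximisers
in the sub-Lorentzian Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
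  We classify the complete spacelike surfaces of constant horizontal
  mean curvature $H$ in the sub-Lorentzian Heisenberg group, without any
  symmetry assumption. Such a surface is stable if and only if its
  intrinsic Gaussian curvature is at least $-H^2$. For $H=0$, this gives
  a Calabi--Bernstein theorem. We then prove that an explicit
  infinite-dimensional family of these surfaces maximise area among all
  compactly supported perturbations which enclose the same volume, with
  no regularity required of the competitors and with a quadratic
  stability estimate. The family contains the boost-symmetric surfaces
  which Borza, Pinamonti and Zoghlami conjectured to be the
  isoperimetric maximisers. It also contains surfaces with no symmetry.
  Thus the conjectured surfaces are maximisers, but they are not the
  only ones. An example shows that stability alone does not imply
  maximality.
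\end{abstract}

\maketitle

\section{Introduction}
Two results shape the theory of entire spacelike surfaces of constant
mean curvature in Minkowski space. By Calabi~\cite{calabi} and Cheng and
Yau~\cite{chengyau}, those of zero mean curvature are planes, whereas by
Treibergs~\cite{treibergs}, those of non-zero mean curvature form an
infinite-dimensional family. Constant mean curvature also governs the
Lorentzian isoperimetric problem, in which area is maximised rather than
minimised, see Bahn and Ehrlich~\cite{bahn} and Cavalletti and
Mondino~\cite{cavalletti}. Much less is known when the Lorentzian metric
is defined only on a contact distribution. The causal structure of the
model case, the sub-Lorentzian Heisenberg group, is described by
Grochowski~\cite{grochowski} and by Sachkov and Sachkova~\cite{sachkov}.
Borza, Pinamonti and Zoghlami~\cite{BPZ} derive the constant mean
curvature equation in this group and classify its boost-symmetric
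solutions. They single out a one-parameter family analogous to the Pansu
spheres, and they conjecture that it gives the isoperimetric maximisers.
Here we remove the symmetry assumption from the classification of
complete spacelike solutions, determine which solutions are stable, and
decide the conjecture.

We work in null coordinates. Let $\Hs$ be $\R^3$ with the group law
\begin{equation*}
  (u,v,w)\ast(u',v',w')=(u+u',\,v+v',\,w+w'+vu')\;.
\end{equation*}
The left-invariant vector fields $U=\pt_u+v\pt_w$ and $V=\pt_v$ span the
kernel $D$ of the contact form $\theta=\db w-v\dd u$. We equip $D$ with
the Lorentzian metric $g=-\db u\dd v$, for which $U$ and $V$ are null,
and we declare them to be future-directed. Both are divergence-free for
the Haar measure $\vol=\db u\dd v\dd w$. The coordinates $(x,y,z)$
of~\cite{BPZ} are related to ours by
\begin{equation}\label{coords}
  u=x+y\;,\qquad v=x-y\;,\qquad w=2z+\tfrac12uv\;.
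\end{equation}

Unless stated otherwise, surfaces are smooth, connected, embedded and
without boundary. A surface $S$ is called spacelike if $TS\cap D$ is a
spacelike line at every point. There is then a unique function
$s\colon S\to\R$ such that the first of the vector fields
\begin{equation}\label{defn:ZN}
  Z=\e^sU-\e^{-s}V\;,\qquad N=\e^sU+\e^{-s}V
\end{equation}
is tangent to $S$. The unit vector field $Z$ directs the characteristic
foliation of $S$, and $N$ is the future-directed horizontal unit normal.
The horizontal area element is obtained by contracting $\vol$ with $N$.
The horizontal mean curvature is $H=Zs$, that is, the curvature of the
leaves projected to the Minkowski plane. With $b$ denoting the divergence
of $Z$ with respect to the area element, we set
\begin{equation*}
  K_0=-Z(b)-b^2\;.
\end{equation*}
In the sub-Riemannian setting, this is the expression found by Barilari,
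Boscain, Cannarsa and Habermann~\cite{BBCH} for the intrinsic Gaussian
curvature of Balogh, Tyson and Vecchi~\cite{BTV}, and we keep the name.

We call $S$ complete if the vector field $Z$ is complete. As we see in
Section~\ref{sec:class}, this holds whenever $H$ is constant and $S$ is
a closed subset of $\Hs$. For $\lambda\neq0$, the automorphism
$(u,v,w)\mapsto(\lambda u,\lambda v,\lambda^2w)$ divides $H$ by
$\lambda$ and $K_0$ by $\lambda^2$. It is therefore enough to consider
$H=1$ and $H=0$.

Given a smooth curve $\sigma=(p,q,h)\colon\R\to\Hs$ with parameter
$\tau$, we write
\begin{equation*}
  a_0=\dot h-q\dot p\;,\qquad a_+=\dot q\;,\qquad a_-=-\dot p\;,
\end{equation*}
and we say that $\sigma$ is admissible if
\begin{equation}\label{defn:J}
  J=a_0+a_+\e^s+a_-\e^{-s}>0\quad\mbox{for all }(\tau,s)\in\R^2\;.
\end{equation}
In terms of the horizontal curve $\gamma(s)=(\e^s,\e^{-s},s)$, we define
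\begin{equation*}
  S_\sigma=\{\sigma(\tau)\ast\gamma(s):(\tau,s)\in\R^2\}\;.
\end{equation*}

\begin{thm}\label{thm:class}
  The complete spacelike surfaces with $H=1$ are exactly the sets
  $S_\sigma$ for admissible curves $\sigma$. The complete spacelike
  surfaces with $H=0$ are exactly the sets
  \begin{equation}\label{maximal}
    \left\{\left(u,\;q(\tau)-m(\tau)u,\;
    h(\tau)+q(\tau)u-\tfrac12m(\tau)u^2\right):(\tau,u)\in\R^2\right\}
  \end{equation}
  for smooth functions $h,q,m$ such that $m>0$ and
  $J=\dot h+\dot qu-\frac12\dot mu^2>0$ everywhere.
\end{thm}

A spacelike surface of constant mean curvature is called stable if the
second derivative of its area is non-positive along every compactly
supported variation which preserves the enclosed volume. On complete
surfaces, this turns out to be a pointwise condition.

\begin{thm}\label{thm:stable}
  A complete spacelike surface of constant mean curvature $H$ is stable
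  if and only if
  \begin{equation*}
    K_0\geq-H^2\;.
  \end{equation*}
  For the surface $S_\sigma$, this means that $a_0\geq0$. For $H=0$, it
  means that the surface lies in a vertical plane $\{v=q-mu\}$ with $q$
  and $m>0$ constant.
\end{thm}

In particular, the spacelike vertical planes are the only stable
spacelike surfaces with $H=0$ which are closed in $\Hs$. In contrast to
Minkowski space, stability cannot be omitted from this statement, see
Section~\ref{sec:nonplanar}.

We now turn to the isoperimetric problem. Since the surfaces in question
have infinite area, maximality is understood with respect to compactly
supported changes. We call a measurable set $E\subset\Hs$ a past set if
the distributions
\begin{equation*}
  \mu_U^E=-U\ind_E\quad\mbox{and}\quad\mu_V^E=-V\ind_E
\end{equation*}
are non-negative, and hence Radon measures. This includes every
measurable set which contains the causal past of each of its points. The
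area measure of $E$ is
\begin{equation*}
  A_E=2\sqrt{\mu_U^E\,\mu_V^E}\;,
\end{equation*}
where the geometric mean is formed from the densities with respect to any
dominating measure. If the boundary of $E$ is a spacelike surface, then
$A_E$ is its horizontal area, see Lemma~\ref{lem:graph}.

\begin{defn*}
  Let $E$ be a past set and let $\Omega\subset\Hs$ be bounded and open. A
  competitor for $E$ in $\Omega$ is a past set $F$ which agrees with $E$
  outside a compact subset of $\Omega$ and satisfies
  $\vol(F\cap\Omega)=\vol(E\cap\Omega)$. We call $\pt E$ an isoperimetric
  maximiser if $A_F(\Omega)\leq A_E(\Omega)$ for all such $\Omega$ and
  $F$.
\end{defn*}

A spacelike surface which is an isoperimetric maximiser has constant mean
curvature and is complete and stable, so it is described by the two
theorems above. In the other direction, we prove the following.

\begin{thm}\label{thm:max}
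  Let $\sigma\colon\R\to\Hs$ be a proper admissible curve such that
  \begin{equation}\label{cond}
    a_0\geq(p-q)a_+\quad\mbox{and}\quad a_0\geq(q-p)a_-\;.
  \end{equation}
  Then $S_\sigma$ is acausal, it bounds a past set $E$, and it is an
  isoperimetric maximiser. More precisely, for every bounded open set
  $\Omega$, there is a constant $c>0$, depending only on $\sigma$ and
  $\Omega$, such that all competitors $F$ for $E$ in $\Omega$ satisfy
  \begin{equation}\label{quant}
    A_F(\Omega)\leq A_E(\Omega)-c\,\vol(E\triangle F)^2\;.
  \end{equation}
\end{thm}

The corresponding statement for compact surfaces with fixed boundary and
fixed cone volume is given in Remark~\ref{rem:cone}.

The surfaces proposed in~\cite{BPZ} are, for $C>0$, the sets $S_{(C,0)}$
of points with $x>0$, $x^2-y^2\geq(C+1)^2$ and
\begin{equation}\label{bubble}
  2|z|=\operatorname{arccosh}\left(\frac{x^2-y^2-C^2-1}{2C}\right)
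  +\sqrt{\left(\frac{x^2-y^2-C^2-1}{2}\right)^2-C^2}\;.
\end{equation}
The conjecture asserts that these surfaces are maximisers and that, up to
isometries and dilations, maximisers belong to this family. The first
assertion is true and the second is false.

\begin{thm}\label{thm:conj}
  For every $C>0$, the surface $S_{(C,0)}$ is an isoperimetric maximiser
  and satisfies~\eqref{quant}. There is also an infinite-dimensional
  family of smooth acausal isoperimetric maximisers with $H=1$
  satisfying~\eqref{quant}, and some of its members are preserved by no
  isometry other than the identity.
\end{thm}

Condition~\eqref{cond} is sufficient for maximality, and we do not
determine exactly which stable surfaces are maximisers. Some condition
beyond stability is needed.

\begin{propn}\label{propn:gap}
  There is a stable spacelike surface with $H=1$ which bounds a past set
  and is not an isoperimetric maximiser.
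\end{propn}

Our methods have sub-Riemannian counterparts. The description of constant
mean curvature surfaces by their ruling and by a Jacobi field along it
goes back to Cheng, Hwang, Malchiodi and Yang~\cite{CHMY} and to
Ritor\'e and Rosales~\cite{RR}. The reduction of the second variation to
the leaves underlies the Bernstein theorems of Barone Adesi, Serra
Cassano and Vittone~\cite{BSV}, of Danielli, Garofalo, Nhieu and
Pauls~\cite{DGNP}, and of Hurtado, Ritor\'e and Rosales~\cite{HRR}. Our
treatment of the case $H=0$ follows the same pattern as~\cite{BSV}.
Ritor\'e~\cite{ritore} calibrates the Pansu sphere by vertical
translates, which requires the competitors to lie in a vertical cylinder.
We translate in a timelike direction instead, and we show that
under~\eqref{cond} the translates foliate the whole group.

Theorem~\ref{thm:class} is proved in Section~\ref{sec:class} and
Theorem~\ref{thm:stable} in Section~\ref{sec:stable}. In
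Section~\ref{sec:calibration}, we construct the foliation and deduce
Theorem~\ref{thm:max}. Section~\ref{sec:examples} contains the examples,
which establish Theorem~\ref{thm:conj} and Proposition~\ref{propn:gap}.

\section{Characteristic foliation of constant mean curvature surfaces}
\label{sec:class}
We write spacelike surfaces as graphs in the null direction $V$, and we
integrate the equation for their characteristic foliation. Besides
Theorem~\ref{thm:class}, this provides coordinates in which $b$ and $K_0$
take a simple form.

As $V$ is transverse to any spacelike surface, such a surface is locally
a graph $\{v=\varphi(u,w)\}$. We use $(u,w)$ as coordinates on the graph
and we set
\begin{equation*}
  L=\pt_u+\varphi\,\pt_w\quad\mbox{and}\quad r=\e^s\;.
\end{equation*}

\begin{lemma}\label{lem:graph}
  The graph of a smooth function $\varphi$ is spacelike if and only if
  $L\varphi<0$. In this case,
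  \begin{equation*}
    L\varphi=-r^{-2}\;,\qquad Z=rL\;,\qquad H=Lr\;,
  \end{equation*}
  and both the horizontal area element and the area measure of
  $\{v<\varphi\}$ equal $2r^{-1}\dd u\dd w$.
\end{lemma}
\begin{proof}
  The function $f=v-\varphi$ satisfies $Vf=1$ and $Uf=-L\varphi$ on the
  graph. The horizontal tangent line is thus spanned by $U+(L\varphi)V$.
  This vector has squared length $-L\varphi$ and is represented by $L$ in
  the coordinates $(u,w)$. Comparing with~\eqref{defn:ZN} gives the first
  two identities, and then $H=rL(\log r)=Lr$. The area element is
  $(Nf)\dd u\dd w=2r^{-1}\dd u\dd w$. Finally, for $E=\{f<0\}$ we have
  $\mu^E_U=r^{-2}\dd u\dd w$ and $\mu^E_V=\db u\dd w$ on the graph.
\end{proof}

Along an integral curve of $Z$, we have
\begin{equation*}
  s'=H\;,\qquad u'=\e^s\;,\qquad v'=-\e^{-s}\;,\qquad w'=vu'\;.
\end{equation*}
For $H=1$, the solutions are the left translates of $\gamma$. For $H=0$,
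they are the curves obtained by fixing $\tau$ in~\eqref{maximal}, with
$m=\e^{-2s}$. All these solutions exist for all times. Hence, a spacelike
surface of constant mean curvature which is closed in $\Hs$ is complete.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
  Let $S$ be complete with $H=1$. Since $Zs=1$, the curve $\{s=0\}$ meets
  every leaf transversally and exactly once. The flow of $Z$ therefore
  identifies $S$ with $\{s=0\}\times\R$, and this curve is connected. We
  parameterise it as $\sigma(\tau)\ast\gamma(0)$, where $\tau$ ranges
  over a line or a circle. Then $S$ is parameterised by
  \begin{equation}\label{param}
    \sigma(\tau)\ast\gamma(s)
    =\left(p+r,\;q+r^{-1},\;h+qr+\log r\right)\;,
  \end{equation}
  and the pullback of $\theta$ is $J\dd\tau$, with $J$ as
  in~\eqref{defn:J}. As $\theta$ vanishes on no tangent plane of $S$, the
  function $J$ has no zeros. After reversing $\tau$ if necessary, it is
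  positive. Letting $s\to\pm\infty$ shows that
  \begin{equation}\label{monotone}
    a_+\geq0\quad\mbox{and}\quad a_-\geq0\;.
  \end{equation}
  If $\tau$ ranged over a circle, then $p$ and $q$ would be constant
  by~\eqref{monotone}, and we would have $\dot h=J>0$, which is
  impossible. Thus $S=S_\sigma$ for an admissible curve $\sigma$.

  Conversely, let $\sigma$ be admissible, so that~\eqref{monotone} holds.
  On the set $\{(u,\tau):u>p(\tau)\}$, we put $r=u-p$ and
  \begin{equation*}
    w(u,\tau)=h+qr+\log r\;.
  \end{equation*}
  Then $\pt_\tau w=J>0$ and $\pt_uw=q+r^{-1}$. Since $p$ is
  non-increasing, the range of $\tau$ for fixed $u$ is an interval. It
  follows that $(u,\tau)\mapsto(u,w)$ is a diffeomorphism onto an open
  subset of $\R^2$, and by~\eqref{param}, the set $S_\sigma$ is the graph
  of $\varphi=\pt_uw$ over this subset. In the coordinates $(u,\tau)$, we
  have $L=\pt_u$ and $L\varphi=-r^{-2}$. By Lemma~\ref{lem:graph}, the
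  surface is spacelike with $H=\pt_ur=1$. Its leaves are the curves
  $s\mapsto\sigma(\tau)\ast\gamma(s)$, so it is complete.

  For $H=0$, we use $\{u=0\}$ as the transversal, which is possible
  because $Zu$ is a positive constant on each leaf. We obtain the
  parameterisation~\eqref{maximal}, and the pullback of $\theta$ is again
  $J\dd\tau$. We may assume $J>0$, and then $\dot h>0$ excludes a circle.
  The converse follows as before, with $w(u,\tau)=h+qu-\frac12mu^2$ on
  $\R^2$ and $r=m^{-1/2}$.
\end{proof}

In both cases, the surface is a global graph and carries coordinates
$(u,\tau)$ in which
\begin{equation}\label{lagrange}
  L=\pt_u\;,\qquad\pt_w=J^{-1}\pt_\tau\;,\qquad
  \varphi_w=J^{-1}\pt_uJ\;,\qquad\db u\dd w=J\dd u\dd\tau\;.
\end{equation}
The area element is $2Jr^{-1}\dd u\dd\tau$ and $Z=r\pt_u$. This gives
$b=ZJ/J$ and $K_0=-Z^2J/J$, that is,
\begin{equation}\label{curv}
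  K_0+1=\frac{a_0}{J}\quad\mbox{if }H=1\;,\qquad
  K_0=-\frac{r^2\pt_u^2J}{J}\quad\mbox{if }H=0\;.
\end{equation}

\begin{remark}
  Our definition of a spacelike surface excludes characteristic points.
  For smooth boundaries of past sets, their absence is automatic. Indeed,
  let $\{f<0\}$ be a past set with $\db f\neq0$ on $S=\{f=0\}$. Then $Uf$
  and $Vf$ are non-negative on $S$. At a characteristic point, both
  vanish, while $U$ and $V$ are tangent to $S$. This forces $UVf=VUf=0$
  there. As $[V,U]=\pt_w$, we would obtain $\db f=0$.
\end{remark}

\section{Second variation along the leaves}
\label{sec:stable}
The second variation of area involves no derivatives transverse to the
characteristic foliation. We use this to reduce stability to an ordinary
differential equation on each leaf, whose explicit solutions yield
Theorem~\ref{thm:stable}.

Let $S$ be one of the surfaces in Theorem~\ref{thm:class}. For fixed
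$\tau$ and a smooth function $\eta$ of $u$ with compact support in the
corresponding leaf, we set
\begin{equation*}
  Q_\tau(\eta)=\int\left(\frac{r^3}{J}(\eta')^2
  -\frac{2\,\pt_\tau r}{J^2}\,\eta^2\right)\db u\;.
\end{equation*}
Here and in the remainder of this section, a prime denotes $\pt_u$, and
$\pt_\tau$ is taken at fixed $u$.

\begin{lemma}\label{lem:leafwise}
  The surface $S$ is stable if and only if the form $Q_\tau$ is
  non-negative for every $\tau$.
\end{lemma}
\begin{proof}
  For small values of the parameter, a compactly supported variation of
  $S$ consists of graphs. Up to additive constants, the area and the
  enclosed volume of a graph are
  \begin{equation*}
    \mathcal A(\varphi)=2\int\sqrt{-\varphi_u-\varphi\varphi_w}\dd u\dd w
    \quad\mbox{and}\quad
    \mathcal V(\varphi)=\int\varphi\dd u\dd w\;,
  \end{equation*}
  where we integrate over a compact set supporting the variation. If
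  $\varphi$ is replaced by $\varphi+\eps\psi$, the radicand becomes
  \begin{equation*}
    r^{-2}-\eps\left(L\psi+\varphi_w\psi\right)-\eps^2\psi\psi_w\;.
  \end{equation*}
  Since $L\psi+\varphi_w\psi=\psi_u+(\varphi\psi)_w$, an integration by
  parts shows that the first derivative of $\mathcal A$ at $\eps=0$ is
  $\int H\psi\dd u\dd w$. The second derivative is
  \begin{equation*}
    -\frac12\int\left(r^3\left(L\psi+\varphi_w\psi\right)^2
    -2r_w\psi^2\right)\db u\dd w
    =-\frac12\int Q_\tau(J\psi)\dd\tau\;,
  \end{equation*}
  where we used~\eqref{lagrange}. As $\varphi$ is a critical point of
  $\mathcal A-H\mathcal V$ and $\mathcal V$ is linear, the same
  expression is the second derivative of area along any volume-preserving
  variation with initial velocity $\psi$. Hence, $S$ is stable if all the
  forms $Q_\tau$ are non-negative.

  Suppose instead that $Q_{\tau_0}(\eta)<0$. Then $Q_\tau(\eta)$ is
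  defined and negative for $\tau$ in an open interval around $\tau_0$.
  Choose a non-zero smooth function $\chi$ with compact support in this
  interval and $\int\chi\dd\tau=0$, and set
  $\psi=J^{-1}\eta(u)\chi(\tau)$. By~\eqref{lagrange}, the variation
  $\varphi+\eps\psi$ preserves the volume, and the second derivative of
  area along it is positive.
\end{proof}

The Jacobi equation associated with $Q_\tau$ is
\begin{equation}\label{jacobi}
  \left(\frac{r^3\eta'}{J}\right)'+\frac{2\,\pt_\tau r}{J^2}\,\eta=0\;.
\end{equation}
By classical Sturm--Liouville theory, $Q_\tau$ is non-negative
if~\eqref{jacobi} has a positive solution on the leaf, and it takes
negative values if some non-trivial solution has two zeros.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
  We first let $H=1$. Then $r=u-p$ ranges over $(0,\infty)$ on each leaf,
  $\pt_\tau r=a_-$ and $J=a_0+a_+r+a_-r^{-1}$. The functions
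  \begin{equation*}
    \eta_1=a_0+\frac{2a_-}{r}\quad\mbox{and}\quad
    \eta_2=\frac{a_0+2a_+r}{r^2}
  \end{equation*}
  solve~\eqref{jacobi}, because
  \begin{equation*}
    \frac{r^3\eta_1'}{J}=-2a_-\frac rJ\;,\quad
    \left(\frac rJ\right)'=\frac{\eta_1}{J^2}\;,\quad
    \frac{r^3\eta_2'}{J}=-2+\frac{2a_-}{rJ}\;,\quad
    \left(\frac1{rJ}\right)'=-\frac{\eta_2}{J^2}\;.
  \end{equation*}
  If $a_0\geq0$, then $\eta_1+\eta_2$ is positive by~\eqref{monotone},
  since $a_0$, $a_+$ and $a_-$ do not all vanish. If $a_0<0$, then the
  positivity of $J$ forces $a_+>0$ and $a_->0$. At
  $r=\sqrt{a_-/a_+}$, we have $\eta_1=J>0$ and $\eta_2=r^{-2}J>0$,
  whereas $\eta_1+\eta_2$ is negative both for small and for large $r$.
  This solution therefore has two zeros. By Lemma~\ref{lem:leafwise}, the
  surface is stable if and only if $a_0\geq0$ everywhere, which
  by~\eqref{curv} is equivalent to $K_0\geq-1$.

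  We now let $H=0$. Then $r=m^{-1/2}$ is constant on each leaf and
  $2\pt_\tau r=r^3J''$. On a given leaf, $J$ is a positive polynomial in
  $u$ of degree at most two. If it is constant, then $K_0=0$ on the leaf
  and $Q_\tau\geq0$. Otherwise, $J$ is a positive multiple of
  $(u-u_0)^2+\ell^2$ for some $\ell>0$. In that case, $K_0<0$
  by~\eqref{curv}, and $\eta=\ell^2-(u-u_0)^2$ is a solution
  of~\eqref{jacobi} with two zeros. Thus, stability is equivalent to
  $K_0\geq0$, and also to $\dot q=\dot m=0$. The latter says that the
  surface lies in the plane $\{v=q-mu\}$.
\end{proof}

\section{Calibration by timelike translations}
\label{sec:calibration}
We show that the timelike translates of a surface satisfying~\eqref{cond}
foliate $\Hs$. The horizontal unit normal of this foliation gives an exact
formula for the area lost by a competitor, from which we deduce
Theorem~\ref{thm:max}.

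The points $\xi_t=(t,t,\frac12t^2)$ form the one-parameter subgroup
generated by $U+V$. It acts isometrically by
\begin{equation*}
  \xi_t\ast(u,v,w)=\left(u+t,\;v+t,\;w+tu+\tfrac12t^2\right)\;.
\end{equation*}
The generator of this action is $\Xi=\pt_u+\pt_v+u\pt_w$, and its orbits
are the joint level sets of
\begin{equation*}
  y=\tfrac12(u-v)\quad\mbox{and}\quad\zeta=w-\tfrac12u^2\;.
\end{equation*}

\begin{lemma}\label{lem:foliation}
  Under the assumptions of Theorem~\ref{thm:max}, the map
  $(t,P)\mapsto\xi_t\ast P$ is a diffeomorphism from $\R\times S_\sigma$
  onto $\Hs$. The resulting function $t\colon\Hs\to\R$ satisfies $Ut>0$
  and $Vt>0$.
\end{lemma}
\begin{proof}
  For the first claim, we need to show that
  $(y,\zeta)\colon S_\sigma\to\R^2$ is a diffeomorphism.
  By~\eqref{param},
  \begin{equation}\label{yr}
    2y=r-r^{-1}+p-q\;,
  \end{equation}
  so $(y,\tau)\in\R^2$ are global coordinates on $S_\sigma$. We fix $y$
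  and differentiate with respect to $\tau$. From~\eqref{yr} and $u=p+r$,
  we obtain
  \begin{equation*}
    \dot r=\frac{r^2(a_++a_-)}{1+r^2}\quad\mbox{and}\quad
    \dot u=\frac{r^2a_+-a_-}{1+r^2}\;.
  \end{equation*}
  Since $\theta=J\dd\tau$ on $S_\sigma$, we have
  $\dot\zeta=J+(v-u)\dot u$. Substituting $v-u=q-p+r^{-1}-r$, we find that
  the terms in $r^3$ and $r^{-1}$ cancel, and we are left with
  \begin{equation}\label{key}
    (1+r^2)\,\dot\zeta=\bigl(a_0-(p-q)a_+\bigr)r^2+2(a_++a_-)\,r
    +\bigl(a_0-(q-p)a_-\bigr)\;.
  \end{equation}
  The three coefficients are non-negative by~\eqref{cond}
  and~\eqref{monotone}. If the middle one vanishes, then the other two
  equal $a_0=J>0$. Therefore,
  \begin{equation*}
    \dot\zeta>0\quad\mbox{and}\quad\dot\zeta\geq\frac{2\dot r}{r}\geq0\;.
  \end{equation*}
  Suppose that $\zeta$ remains bounded as $\tau\to\infty$ or as
  $\tau\to-\infty$. Then so does $\log r$, and hence so does $q-p$
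  by~\eqref{yr}. As $q$ and $-p$ are both non-decreasing, each of them
  remains bounded. It follows that $u$, $w$ and $h=w-qr-\log r$ remain
  bounded as well, contradicting the properness of $\sigma$. Thus
  $\tau\mapsto\zeta$ is a diffeomorphism of $\R$ for every $y$, which
  proves the first claim.

  For the second claim, let $f=v-\varphi$ be the defining function of the
  graph $S_\sigma$. Using Lemma~\ref{lem:graph} and~\eqref{lagrange}, we
  compute on $S_\sigma$ that
  \begin{equation*}
    \Xi f=1+r^{-2}+(v-u)\frac{a_+-a_-r^{-2}}{J}
    =\frac{(1+r^{-2})\,\dot\zeta}{J}>0\;.
  \end{equation*}
  Since $\Xi t=1$, the form $\db t$ is a positive multiple of $\db f$
  along $S_\sigma$, and so $Ut$ and $Vt$ are positive there. By
  left-invariance, they are positive everywhere.
\end{proof}

It follows that $t$ increases strictly along future-directed causal
curves. Hence, $S_\sigma=\{t=0\}$ is acausal and bounds the past set
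$E=\{t<0\}$. We extend $s$ to $\Hs$ by requiring it to be constant on the
orbits of $\Xi$, and we define $Z$ and $N$ on $\Hs$ by~\eqref{defn:ZN}.
Every level set of $t$ is a left translate of $S_\sigma$. With
divergences now taken with respect to $\vol$, this yields
\begin{equation}\label{calib}
  Zt=0\;,\qquad Zs=1\;,\qquad\dv N=\e^sUs-\e^{-s}Vs=Zs=1\;.
\end{equation}

\begin{lemma}\label{lem:deficit}
  Let $F$ be a competitor for $E$ in $\Omega$. Write
  $\e^s\mu_U^F=\alpha^2\mu$ and $\e^{-s}\mu_V^F=\beta^2\mu$ for a Radon
  measure $\mu$ and non-negative functions $\alpha$ and $\beta$. Then
  \begin{equation*}
    \int_\Omega\left(\alpha^2+\beta^2\right)\db\mu=A_E(\Omega)
    \quad\mbox{and}\quad
    A_E(\Omega)-A_F(\Omega)=\int_\Omega(\alpha-\beta)^2\dd\mu\;.
  \end{equation*}
\end{lemma}
\begin{proof}
  From $Zt=0$, we get $Z\ind_E=0$, that is,
  $\e^s\mu_U^E=\e^{-s}\mu_V^E$. Consequently, $-N\ind_E=A_E$. The
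  function $k=\ind_F-\ind_E$ has compact support in $\Omega$, and
  \begin{equation*}
    -Nk=\left(\alpha^2+\beta^2\right)\mu-A_E\;.
  \end{equation*}
  We test this identity with a function in $C_c^\infty(\Omega)$ which
  equals $1$ near the support of $k$. By~\eqref{calib} and the volume
  constraint,
  \begin{equation*}
    \int_\Omega\left(\alpha^2+\beta^2\right)\db\mu-A_E(\Omega)
    =\int k\,\dv N\dd\!\vol=\int k\dd\!\vol=0\;.
  \end{equation*}
  The second formula follows because $A_F=2\alpha\beta\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
  By Lemma~\ref{lem:deficit}, the deficit
  $\delta=A_E(\Omega)-A_F(\Omega)$ is non-negative, so $S_\sigma$ is an
  isoperimetric maximiser. It remains to prove~\eqref{quant}. We have
  $Zk=(\beta^2-\alpha^2)\mu$. By the Cauchy--Schwarz inequality and
  Lemma~\ref{lem:deficit}, the total variation of this measure satisfies
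  \begin{equation}\label{variation}
    |Zk|(\Omega)^2\leq\delta\int_\Omega(\alpha+\beta)^2\dd\mu
    \leq2\delta A_E(\Omega)\;.
  \end{equation}
  Choose $\Lambda>0$ such that $\Lambda+\dv Z\geq1$ on $\Omega$. For
  $j\in\mathbb N$, we see from~\eqref{calib} that
  \begin{equation*}
    \dv\left(\tanh(jt)\,\e^{\Lambda s}Z\right)
    =\tanh(jt)\,\e^{\Lambda s}\left(\Lambda+\dv Z\right)\;.
  \end{equation*}
  We multiply by $k$, integrate by parts and let $j\to\infty$. As
  $k\geq0$ where $t>0$ and $k\leq0$ where $t<0$, this gives
  \begin{equation*}
    \int|k|\,\e^{\Lambda s}\dd\!\vol
    \leq\int_\Omega\e^{\Lambda s}\dd|Zk|\;.
  \end{equation*}
  The function $s$ is bounded on $\Omega$, and $|k|$ is the indicator
  function of $E\triangle F$. Combining the last inequality
  with~\eqref{variation} therefore yields~\eqref{quant}.
\end{proof}

With $s$ constant, we have $\dv N=0$, and the proof of
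Lemma~\ref{lem:deficit} shows that spacelike vertical planes maximise
area even without a volume constraint. By Theorem~\ref{thm:stable}, they
are exactly the spacelike isoperimetric maximisers with $H=0$.

\begin{remark}\label{rem:cone}
  The same calibration applies to surfaces with boundary. The generator
  $W=u\pt_u+v\pt_v+2w\pt_w$ of the dilations has divergence $4$. For a
  compact immersed spacelike surface $\Sigma$, oriented by its
  future-directed normal, the signed volume of the cone over $\Sigma$ is
  $\mathcal V(\Sigma)=\frac14\int_\Sigma\iota_W\!\vol$. Let $\Sigma$ be a
  compact piece of a surface $S_\sigma$ as in Theorem~\ref{thm:max}, and
  let $\Sigma'$ be any compact immersed spacelike surface with the same
  oriented boundary. If $s'$ denotes the function in~\eqref{defn:ZN} for
  $\Sigma'$, then $\iota_N\!\vol$ restricts to $\cosh(s-s')$ times the
  area element of $\Sigma'$. Since $N-\frac14W$ is divergence-free,
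  Stokes' theorem gives
  \begin{equation*}
    \mathcal A(\Sigma')-\mathcal V(\Sigma')
    \leq\mathcal A(\Sigma)-\mathcal V(\Sigma)\;.
  \end{equation*}
  In the case of equality, $\Sigma'$ is tangent to $Z$. As $Zs=1$, each
  of its leaves reaches the boundary, and $Zt=0$ then shows that
  $\Sigma'$ lies in $S_\sigma$.
\end{remark}

\section{Maximising and non-maximising surfaces}
\label{sec:examples}
Theorem~\ref{thm:conj} follows from Theorem~\ref{thm:max} and the
examples in Section~\ref{sec:boost} and Section~\ref{sec:asym}. In
Section~\ref{sec:nonplanar}, we exhibit an entire surface with $H=0$
which is not a plane, and in Section~\ref{sec:gap}, we prove
Proposition~\ref{propn:gap}.

\subsection{Boost-symmetric surfaces}
\label{sec:boost}
For $C>0$, we consider the proper curve
\begin{equation*}
  \sigma(\tau)=\left(C\e^{-\tau},\;C\e^{\tau},\;
  \tau+\tfrac12\left(1+C^2\right)\right)\;.
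\end{equation*}
Here $a_+=q$, $a_-=p$ and $a_0=1+C^2$ are all positive, so $\sigma$ is
admissible. Both $(p-q)a_+$ and $(q-p)a_-$ are less than $pq=C^2$, and
hence~\eqref{cond} holds. By~\eqref{coords} and~\eqref{param}, the points
of $S_\sigma$ satisfy $x>0$ and
\begin{equation*}
  x^2-y^2=1+C^2+2C\cosh(s+\tau)\;,\qquad
  2z=s+\tau+C\sinh(s+\tau)\;.
\end{equation*}
For fixed $s+\tau$, the coordinate $u=\e^{-\tau}(C+\e^{s+\tau})$ takes
every positive value. Eliminating $s+\tau$, we recover~\eqref{bubble}.
Thus $S_\sigma=S_{(C,0)}$, and the first part of Theorem~\ref{thm:conj}
follows.

\subsection{Maximisers without symmetry}
\label{sec:asym}
Let $(p,q)\colon\R\to\R^2$ be any proper smooth curve with
$\dot p<0<\dot q$. We choose any smooth function $a_0$ with
\begin{equation*}
  a_0\geq\left(1+(p-q)^2\right)(a_++a_-)\;,
\end{equation*}
and we define $h$ by $\dot h=a_0+q\dot p$. The curve $\sigma=(p,q,h)$
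satisfies the assumptions of Theorem~\ref{thm:max}. The leaves of
$S_\sigma$ project to branches of the hyperbolas $(u-p)(v-q)=1$, so the
surface determines the plane curve $(p,q)$ as the set of their centres.
We obtain an infinite-dimensional family of maximisers. Moreover, the
inequalities in Section~\ref{sec:boost} are strict and survive small
compactly supported perturbations of $\sigma$. Hence, there are also
maximisers arbitrarily close to $S_{(C,0)}$ whose curve of centres is not
a hyperbola.

By the description of the isometry group in~\cite{BPZ}, every smooth
isometry of $\Hs$ projects to an isometry of the Minkowski plane, and it
is a vertical translation if this projection is the identity. We take
\begin{equation*}
  (p,q)=\left(-\tau,\;\tau+\e^{\tau}\right)\;.
\end{equation*}
An isometry preserving $S_\sigma$ permutes the leaves, so its projection
preserves this plane curve. One end of the curve is asymptotic to the
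spacelike line $\{p+q=0\}$, and the other end has no asymptote. The
projection must therefore preserve this line, its direction and each of
its sides, which makes it a translation along the line. As $p+q=\e^\tau$
is injective on the curve, the translation is trivial. The isometry is
then a vertical translation which maps each leaf to itself. Since the
leaves project injectively, it is the identity. This completes the proof
of Theorem~\ref{thm:conj}.

\subsection{An entire surface of zero mean curvature}
\label{sec:nonplanar}
In~\eqref{maximal}, we take $h=\tau$, $q=0$ and $m=2-\tanh\tau$. Then
\begin{equation*}
  J=1+\frac{u^2}{2\cosh^2\tau}\geq1\;,
\end{equation*}
so the surface is the graph of a function $\varphi$ defined on the whole
$(u,w)$-plane. It is closed in $\Hs$. It is also acausal, because a
future-directed causal curve can only cross it from $\{v<\varphi\}$ to
$\{v>\varphi\}$. By~\eqref{curv}, it has $K_0<0$. Hence, it is not a
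vertical plane, and it is unstable.

\subsection{A stable surface which is not a maximiser}
\label{sec:gap}
For $\sigma(\tau)=(-\tau,\tau,-\frac12\tau^2)$, we have $a_0=0$ and
$a_+=a_-=1$, so $S_\sigma$ is stable by Theorem~\ref{thm:stable}. We
first improve the surface by a perturbation which is invariant under the
subgroup $\sigma$, then cut this perturbation off, and finally restore
the volume.

\begin{proof}[Proof of Proposition~\ref{propn:gap}]
  We use the global coordinates $(x,y,\rho)$, where
  \begin{equation*}
    \rho=w+\tfrac12u^2-x^2+\tfrac12\;.
  \end{equation*}
  They satisfy $U\rho=x$, $V\rho=-x$ and $\vol=2\dd x\dd y\dd\rho$. For a
  locally Lipschitz function $G(y,\rho)$, we put $\kappa=G_y+2GG_\rho$.
  On the graph $\{x=G\}$, the derivatives of $x-G$ along $U$ and $V$ are
  $\frac12(1-\kappa)$ and $\frac12(1+\kappa)$. Hence, $\{x<G\}$ is a past
  set if $|\kappa|\leq1$ almost everywhere, and up to an additive
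  constant, its area minus its volume is
  \begin{equation*}
    \mathcal E(G)=2\int\left(\sqrt{1-\kappa^2}-G\right)\db y\dd\rho\;.
  \end{equation*}
  On $S_\sigma$, we have $x=\cosh s$ and $\rho=s+\sinh s\cosh s$. Thus
  $S_\sigma$ is the graph of an even function $G_0(\rho)$ with
  $\kappa=\tanh s$, and it bounds a past set.

  Fix $R>1$. For $\lambda\in[0,\frac12]$, define $s_\lambda>0$ by
  $\cosh s_\lambda=R+\lambda$, and consider the arc in the
  $(\rho,x)$-plane given, up to a translation in $\rho$, by
  \begin{equation*}
    x=\cosh s-\lambda\;,\qquad\db\rho=2x\cosh s\dd s\;,\qquad
    0\leq s\leq s_\lambda\;.
  \end{equation*}
  It rises from $x=1-\lambda$ to $x=R$ with $\kappa=\tanh s$. Its width
  is
  \begin{equation}\label{width}
    T(\lambda)=2\int_0^{s_\lambda}(\cosh s-\lambda)\cosh s\dd s
    =2R\sinh s_\lambda-2\int_0^{s_\lambda}\sinh^2s\dd s\;.
  \end{equation}
  We have $T'(\lambda)=2(1-\lambda\cosh s_\lambda)/\sinh s_\lambda$, and
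  so $T(0)-T(\lambda)\to\lambda^2$ uniformly on $[0,\frac12]$ as
  $R\to\infty$. In particular, $T(\frac12)<T(0)$ for large $R$.

  Let $G_1(\rho)$ be the continuous even function which equals $\frac12$
  on $[0,T(0)-T(\frac12)]$, follows the arc with $\lambda=\frac12$ up to
  $\rho=T(0)$, and agrees with $G_0$ from there on. Along each arc, and
  with $s=0$ on the constant piece, we have
  \begin{equation*}
    \sqrt{1-\kappa^2}-x=\lambda-\frac{\sinh^2s}{\cosh s}\;.
  \end{equation*}
  The integrals of this quantity over $[0,T(0)]$ for $G_0$ and $G_1$ are
  therefore $I(0)$ and $I(\frac12)$, where
  \begin{equation*}
    I(\lambda)=\lambda T(0)
    -2\int_0^{s_\lambda}(\cosh s-\lambda)\sinh^2s\dd s\;.
  \end{equation*}
  By~\eqref{width}, we have $I'(\lambda)=T(0)-T(\lambda)$. It follows
  that $I(\frac12)-I(0)\to\frac1{24}$ as $R\to\infty$, and we fix $R$ so
  large that this difference is positive.

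  Next, let $\chi\colon\R\to[0,1]$ be a smooth compactly supported
  function which equals $1$ on an interval of length $\ell$, and define
  $G>0$ by
  \begin{equation*}
    G^2=(1-\chi(y))\,G_0^2+\chi(y)\,G_1^2\;.
  \end{equation*}
  For $|\rho|\leq T(0)$, we have $G\geq\frac12$ and
  $|2GG_\rho|\leq\tanh s_{1/2}<1$, while $G=G_0$ elsewhere. Hence,
  $|\kappa|<1$ provided that $|\chi'|$ is small enough. This can be
  arranged with two transition intervals whose length does not depend on
  $\ell$. We obtain
  \begin{equation*}
    \mathcal E(G)-\mathcal E(G_0)
    =4\ell\left(I(\tfrac12)-I(0)\right)+O(1)
    \quad\mbox{as }\ell\to\infty\;,
  \end{equation*}
  and we fix $\ell$ for which this is positive.

  Finally, let $\psi(y,\rho)$ be a smooth bump function with positive
  integral. We add to $G$ the sum of $n$ translates of $\eps\psi$ in the
  $y$-direction, with supports disjoint from each other and from the
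  support of $G-G_0$. We choose $\eps=O(1/n)$ so that the total change in
  volume is zero. Since $G_0$ is a critical point of $\mathcal E$ and
  does not depend on $y$, this modification changes $\mathcal E$ by
  $O(n\eps^2)=O(1/n)$. For large $n$, the result is a past set which
  agrees with $\{x<G_0\}$ outside a compact set, encloses the same volume
  and has strictly larger area.
\end{proof}

\end{document}
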